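# A wall-crossing formula for the canonical basis of quantum affine $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical bases of affine $q$-Schur algebras and of modified quantum affine $\mathfrak{gl}_n$, due to Lusztig and to Du and Fu, are defined by a recursion, which can be started from the monomial basis of Lai and Luo. Only special families of their elements are known explicitly. We give, for every $n\ge2$, a non-recursive formula for the coefficient of a standard basis element $[B]$ in a canonical basis element $\{A\}$, valid whenever $B$ is generic relative to $A-B$. The formula depends on a chamber and changes by Kontsevich–Soibelman wall-crossing. We also prove that no $q$-hypergeometric formula gives all the coefficients. For $n\geq 3$ this already fails along one arithmetic progression of matrices.

## 1. Introduction

Beilinson, Lusztig and MacPherson [BLM90] obtained modified quantum $\mathfrak{gl}_n$ from $q$-Schur algebras by letting the diagonal entries of the indexing matrices tend to infinity. The affine theory was developed by Ginzburg–Vasserot [GV93], Lusztig [Lu99] and Du–Fu [DF14]. It has three bases indexed by periodic matrices: a standard basis $[A]$, a monomial basis $m_A$, and a canonical basis
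$$\{A\}=\sum_B P_{A,B}[B].$$
Lai and Luo [LL17] made the second basis elementary. The third remains the output of a recursion. Up to powers of $v$, its coefficients are the Kazhdan–Lusztig polynomials of the affine symmetric groups.

Explicit values are known for special families. These include the two-row orbits of Henderson [He03], the Fock space vectors of Leclerc–Miyachi [LM02], and the elements of Loewy length at most two for $n=2$ computed by Du–Zhao [DZ18]. In general one has algorithms [DZ18, SZ26] and sums over paths in Bruhat intervals [Br98]. Lusztig's generic patterns [Lu80] describe a limit in which the Weyl group stays fixed.

Our first aim is to determine the canonical basis when all entries of the matrices are allowed to grow. Fix an arbitrary difference $A-B$. For every $B$ outside finitely many explicit slabs, we prove (Theorem 3.4) that
$$P_{A,B}\ \text{ is the coefficient of }x^A\text{ in }\ \Omega\,\Psi_+\,x^B Z_B\,\Psi_- .$$
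The product is taken in a quantum torus. The series $\Omega$ and $Z_B$ are explicit, and $\Psi_-\Psi_+$ is a factorization, depending only on the chamber of $B$, of a finite product of quantum dilogarithms. In the same range, the multiplicity of $\{B\}$ in the Lai–Luo monomial $m_A$, for $A$ upper triangular, is the coefficient of $x^A$ in $\Delta^{-1}\Psi_+^{-1}x^B\Psi_+$. Here $\Delta$ is a Weyl denominator, which arises from periodicity.

Our second aim is to show that some restriction is unavoidable. For every $n\ge2$, the function $P_{A,B}$ is not $q$-holonomic, even on matrices with six nonzero diagonals (Theorem 4.3). So it is not given by a fixed multiple sum of products of Gaussian binomials. For $n\ge3$ we compute it exactly along an arithmetic progression of non-generic pairs, where partition numbers appear (Theorem 4.1). These polynomials satisfy no linear $q$-difference equation, and their values at $1$ satisfy no linear recurrence with polynomial coefficients.

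The proofs use counting over finite fields, and several ingredients have earlier models. Generating series of monomials are used as in Nakajima's theory of $q,t$-characters [Na04]. The series $Z_B$ is a graded analogue of the fermionic sums of Hausel [Ha06] and Mozgovoy [Mo06]. Dilogarithm identities for cyclic quivers appear in [BV15, FP13]. The factorization comes from Reineke [Re03] and Kontsevich–Soibelman [KS08], and $\Psi_+^{-1}x^B\Psi_+$ has the form of a theta function of [GHKK18].

Section 2 fixes notation and interprets the monomials. Section 3 proves the wall-crossing formula, and Section 4 treats the non-generic range.

Throughout, $n\ge2$, $q=v^2$ and $p=v^{-2}$. We put $(z)_m=\prod_{i=1}^m(1-z^i)$ and write $\binom{a}{b}_z$ for Gaussian binomials. For arrays, these symbols denote products over the entries. The degree of an element of $\mathbb Q(v)$ is its order of growth at $v=\infty$.

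## 2. Affine $q$-Schur algebras and monomials

### 2.1. Periodic matrices

Let $I=\mathbb Z^2/\mathbb Z(n,n)$. Let $\mathsf M$ be the free abelian group with basis $E_s=E_{ij}$, $s=(i,j)\in I$, viewed as a group of periodic matrices. Let $\Theta\subset\mathsf M$ consist of the matrices with nonnegative entries. We write $\le$ for the entrywise order, $|A|=\sum_{s\in I} a_s$ and $A\cdot B=\sum_{s\in I} a_sb_s$. The $k$-th diagonal is the set $j-i=k$.

Define linear maps
$$\partial E_{ij}=E_{i,j+1}+E_{i+1,j}-E_{ij}-E_{i+1,j+1},\qquad \tau E_{ij}=E_{i+1,j+1}.$$
Looking at the outermost nonzero diagonal shows that $\partial$ is injective. Write $B\preceq A$ if $A-B\in\partial\Theta$. Call $\mu$ *invariant* if $\tau\mu=\mu$. Put
$$\langle\mu,\nu\rangle=-\partial\mu\cdot\nu,\qquad \theta_B(\nu)=B\cdot(\nu-\tau\nu),\qquad \omega(\mu,\nu)=\theta_{\partial\mu}(\nu)=\langle\nu,\mu\rangle-\langle\mu,\nu\rangle .$$
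Draw an arrow $s\to t$ if $t-s\in\{(0,1),(1,0),(-1,-1)\}$. Then $\omega(E_s,E_t)$ is the number of arrows $s\to t$ minus the number of arrows $t\to s$. For $\mu,\nu\in\Theta$ we have
$$|\omega(\mu,\nu)|\le|\mu||\nu|,\qquad \langle\mu,\nu\rangle\le|\mu||\nu|. \tag{2.1}$$

Set $d_A=\sum_{(i,j)\in I}\sum_{x\le i,\,y>j}a_{ij}a_{xy}$. Since $\sum_{x\le i,\,y>j}(\partial\nu)_{xy}=\nu_{ij}$ and $\sum_{i\ge x,\,j<y}(\partial\nu)_{ij}=\nu_{x-1,y-1}$, we get
$$d_{B+\partial\nu}-d_B=B\cdot(\nu+\tau\nu)-\langle\nu,\nu\rangle. \tag{2.2}$$

### 2.2. The standard and canonical bases

We recall the following from [Lu99] and [LL17, §2]. Consider $n$-periodic chains of lattices $L=(L_i)_{i\in\mathbb Z}$ in $\mathbb F_q((\varepsilon))^d$. A pair $(L,L')$ has type $A\in\Theta$, $|A|=d$, if there is a periodic basis with $a_{ij}$ vectors of each type $(i,j)$ such that $L_x$ is spanned by those with $i\le x$ and $L'_y$ by those with $j\le y$. The characteristic functions $e_A$ of the types form, under convolution, the specialization at $v^2=q$ of the affine $q$-Schur algebra over $\mathbb Z[v^{\pm1}]$.

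The standard basis is $[A]=v^{-d_A}e_A$. The bar involution is a ring involution with $\bar v=v^{-1}$, and it fixes $[A]$ when $A$ is bidiagonal. The canonical basis consists of the bar-invariant elements
$$\{A\}=\sum_{B\preceq A}P_{A,B}[B],\qquad P_{A,A}=1,\quad P_{A,B}\in v^{-1}\mathbb Z[v^{-1}]\ \ (B\ne A).$$
We may use $\preceq$ here because a step in the Bruhat order adds $\partial$ of a rectangle of ones.

Let $\mathcal I_B$ be the span of the $[B']$ with $B'\not\succeq B$. It is also spanned by the corresponding $\{B'\}$.

**Lemma 2.1.** *Let $m$ be bar-invariant. If the coefficient of $[B']$ in $m$ lies in $v^{-1}\mathbb Z[v^{-1}]$ for all $B'\succeq B$, then $m\in\mathcal I_B$.*

*Proof.* Write $m=\sum c_{B'}\{B'\}$. If $B'\succeq B$ is maximal with $c_{B'}\neq0$, then $c_{B'}$ is bar-invariant and lies in $v^{-1}\mathbb Z[v^{-1}]$, a contradiction. ∎

Shifting all columns by one is right multiplication by a bidiagonal $[C]$, so it preserves the $P_{A,B}$. We therefore lose nothing by fixing $N\ge2$ and working in the group $\mathsf M_N$ of matrices supported on the diagonals $0,\dots,N$. Let $\Lambda\subset\Theta$ consist of the matrices supported on the diagonals $1,\dots,N-1$. If $B+\partial\nu\in\mathsf M_N$ with $B,\nu\in\Theta$, then $\nu\in\Lambda$ and $B\in\mathsf M_N$.

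### 2.3. Monomials

For $A\in\mathsf M_N$ and $1\le k\le N$, let $A^{(k)}$ be the upper bidiagonal matrix with
$$a^{(k)}_{ii}=\sum_{y<i+k}a_{iy},\qquad a^{(k)}_{i,i+1}=\sum_{x\le i}a_{x,i+k}.$$
These matrices determine $A$. Put
$$m_A=[A^{(N)}]\cdots[A^{(1)}]=\sum_{B\in\Theta}M_{A,B}[B],$$
with $m_A=0$ if some $A^{(k)}$ has a negative entry. Each $m_A$ is bar-invariant, and only finitely many with a given $|A|$ are nonzero. For $A\in\Theta$ this is the monomial of [LL17]. We also allow $A$ to have negative entries.

A *module* is a family of finite-dimensional $\mathbb F_q$-spaces $(X_s)_{s\in I}$, zero outside the diagonals $1,\dots,N-1$, with maps $X_{ij}\to X_{i,j+1}$ and $X_{ij}\to X_{i+1,j}$ making all squares commute. We also write $X$ for its dimension vector in $\Lambda$. For $B\in\Theta\cap\mathsf M_N$, let $K_B$ be the projective module with $b_s$ generators at each $s$ on these diagonals. Thus $\dim\operatorname{Hom}(K_B,X)=B\cdot X$.

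**Lemma 2.2.** *We have $M_{A,B}=0$ unless $A=B+\partial\nu$ with $\nu\in\Lambda$. In that case $v^{d_A-d_B}M_{A,B}$ counts the quotients of $K_B$ of dimension vector $\nu$.*

*Proof.* Since $d_{A^{(k)}}=\sum_ia^{(k)}_{ii}a^{(k)}_{i,i+1}$, we have $\sum_kd_{A^{(k)}}=d_A$. Fix $(L,L')$ of type $B$. We must count sequences $L=L^N,\dots,L^0=L'$ with $(L^k,L^{k-1})$ of type $A^{(k)}$.

Put $Y_{ij}=L_i^{j-i}$. All the steps have upper bidiagonal type if and only if $Y_{ij}$ is increasing in both indices. This forces $B\in\mathsf M_N$. Such sequences then correspond to the submodules of
$$K_{ij}=(L_i\cap L'_j)/(L'_i+L_{j-N}).$$
A basis vector of type $(a,b)$ survives in $K_{ij}$ exactly when $a\le i<b\le j<a+N$. It thus spans the projective module generated at $(a,b)$, and $K=K_B$.

Suppose the quotient has dimension vector $\nu$, and let $j=i+k$. The entries in row $i$ of the type of $(L^k,L^{k-1})$ are
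$$\dim Y_{i,j-1}/Y_{i-1,j-1}=\sum_{y<j}b_{iy}-\nu_{i,j-1}+\nu_{i-1,j-1},\qquad \dim Y_{ij}/Y_{i,j-1}=\sum_{x\le i}b_{xj}-\nu_{ij}+\nu_{i,j-1}.$$
These are the entries of $(B+\partial\nu)^{(k)}$. ∎

## 3. A wall-crossing formula

### 3.1. Quantum dilogarithms

Let $\mathcal T$ be the algebra of formal series in symbols $y^\nu$, $\nu\in\Lambda$, over $\mathbb Q(v)$. It acts on both sides of series in symbols $x^B$, $B\in\mathsf M_N$. The rules are
$$y^\mu y^\nu=v^{\omega(\mu,\nu)}y^{\mu+\nu},\qquad x^By^\nu=v^{\theta_B(\nu)}x^{B+\partial\nu},\qquad y^\nu x^B=v^{-\theta_B(\nu)}x^{B+\partial\nu}.$$
They are associative because $\omega(\mu,\nu)=\theta_{\partial\mu}(\nu)$ is skew. If $\nu$ is invariant, then $y^\nu$ commutes with everything. The bar map inverts $v$, fixes all $x^B$ and $y^\nu$, and reverses products. We write $\operatorname{cf}_A$ for the coefficient of $x^A$.

For $0\ne\mu\in\Lambda$ put
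$$\mathbb E(\mu)=\sum_{m\ge0}\frac{v^{-m^2}}{(p)_m}y^{m\mu}=\prod_{t\ge0}(1+v^{-2t-1}y^\mu)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}y^{k\mu}}{k(v^k-v^{-k})}.$$
Then $\overline{\mathbb E(\mu)}=\mathbb E(\mu)^{-1}$. For $1\le a\le b<N$ let
$$u_i=u_i^{ab}=E_{i,i+a}+\dots+E_{i,i+b},\qquad \delta_{ab}=u_1+\dots+u_n,$$
$$\Psi_{ab}=\mathbb E(u_1)\,\mathbb E(u_1+u_2)\cdots\mathbb E(u_1+\dots+u_{n-1})\cdot\mathbb E(u_n)\,\mathbb E(u_{n-1})\cdots\mathbb E(u_2).$$
Define
$$\Psi=\prod_{a\le b}\Psi_{ab},\qquad \Delta=\prod_{a\le b}(1-y^{\delta_{ab}}),\qquad \Omega=\prod_{a\le b}\prod_{t\ge1}(1-p^ty^{\delta_{ab}})^{-1},$$
where in $\Psi$ the pairs $(a,b)$ decrease lexicographically from left to right. The series $\Delta$ and $\Omega$ are central.

**Lemma 3.1.** *Summing over isomorphism classes of modules, we have*
$$\Phi:=\sum_X\frac{v^{\langle X,X\rangle}}{|\operatorname{Aut}X|}\,y^X=\Delta^{-1}\Omega\Psi .$$

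*Proof.* A module consists of its rows $R_i$, which are representations of a linear quiver, and arbitrary homomorphisms $R_i\to R_{i+1}$. Each row is a sum of intervals $u_i^{ab}$. Let $m$ record their multiplicities. For $u=u_i^{ab}$ and $u'=u_{i'}^{a'b'}$, with $i,i'\in\mathbb Z/n$, put
$$f(u,u')=\mathbf 1[i'=i,\ a'\le a\le b'\le b]-\mathbf 1[i'=i+1,\ a'<a\le b'+1\le b],$$
and extend $f$ bilinearly to multiplicity vectors. The two terms are the dimensions of the spaces of homomorphisms between intervals in the same row and in consecutive rows. Hence the sum of $1/|\operatorname{Aut}X|$ over modules with given $m$ is $q^{-f(m,m)}/(p)_m$.

From $\partial u=E_{i,i+b+1}+E_{i+1,i+a}-E_{i,i+a}-E_{i+1,i+b+1}$ we read off
$$\langle u,u'\rangle=f(u,u')+f(u',\tau u).$$
So $m$ contributes to $\Phi$ with coefficient $v^{f(m,\tau m)-f(m,m)}/(p)_m$. If $(a,b)>(a',b')$, then $f(u',\tau^ju)=0$ for all $j$, so the cross term in this exponent is $f(u,\tau u')-f(u,u')=\omega(u,u')$. If $(a,b)=(a',b')$, then $f(u,u')=\delta_{ii'}$. Therefore $\Phi$ is the ordered product over $(a,b)$ of the series
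$$C(u_1,\dots,u_n)=\sum_{m\in\mathbb N^{\mathbb Z/n}}\frac{v^{\sum m_im_{i+1}-\sum m_i^2}}{(p)_m}\,y^{\sum m_iu_i},$$
where $\omega(u_i,u_j)=\delta_{i,j+1}-\delta_{j,i+1}$. We claim that
$$C(u_1,\dots,u_n)=\mathbb E(u_1)\,C(u_1+u_2,u_3,\dots,u_n)\,\mathbb E(u_2).$$

Counting $m_1\times m_2$ matrices by rank gives
$$\frac1{(p)_{m_1}(p)_{m_2}}=\sum_{g+r=m_1,\ h+r=m_2}\frac{p^{gh}}{(p)_g(p)_h(p)_r}.$$
Insert this on the left of the claim. For $n\ge3$, the exponent of $v$ becomes the exponent for the shorter cycle $(r,m_3,\dots,m_n)$ plus
$$-g^2-h^2+\bigl(g(m_n-r)+h(m_3-r)-gh\bigr).$$
The bracket is exactly the power of $v$ produced by multiplying the three monomials on the right. For $n=2$ all factors commute and the exponent is $-g^2-h^2$. This proves the claim.

The shorter family satisfies the same relations for $\omega$, so we may iterate. We end with $C(\delta_{ab})=\prod_{t\ge0}(1-p^ty^{\delta_{ab}})^{-1}$. ∎

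### 3.2. A multiplication formula

For $B\in\mathsf M_N$ define
$$Z_B=\sum_{r_1,r_2,\dots}\frac{q^{-B\cdot r_1}\,v^{\sum_l\langle r_l,r_l\rangle}}{\prod_{l\ge1}(q)_{\tau r_l-r_{l+1}}}\;y^{r_1}y^{r_2}\cdots .$$
The sum runs over the eventually zero sequences in $\Lambda$ with $r_{l+1}\le\tau r_l$.

**Proposition 3.2.** *For every $B\in\Theta\cap\mathsf M_N$ we have $\sum_AM_{A,B}\,x^A=x^BZ_B\Phi$.*

*Proof.* It suffices to prove this for every prime power $q$. Let $S^r$ be the semisimple module of dimension vector $r$. Let $G_r$ and $H_r$ be the series obtained from $\Phi$ by weighting $X$ by the number of homomorphisms, respectively surjections, $X\to S^r$. Then $G_0=\Phi$ and $G_r=\sum_{r'\le r}\binom r{r'}_qH_{r'}$.

For a module $Y$ and $s=(i,j)$, the complex $Y_{ij}\to Y_{i,j+1}\oplus Y_{i+1,j}\to Y_{i+1,j+1}$ has cohomology groups $\operatorname{Hom}(S^{E_s},Y)$, $\operatorname{Ext}^1(S^{E_s},Y)$ and $\operatorname{Hom}(Y,S^{\tau E_s})^*$. By Riedtmann's formula,
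$$\sum_X\frac{\#\{X\twoheadrightarrow S^r\text{ with kernel}\cong Y\}}{|\operatorname{Aut}X|}=\frac{|\operatorname{Ext}^1(S^r,Y)|}{|\operatorname{Hom}(S^r,Y)|\,|\operatorname{Aut}Y|}=q^{-\langle r,Y\rangle}\frac{|\operatorname{Hom}(Y,S^{\tau r})|}{|\operatorname{Aut}Y|}.$$
Since $\langle r+Y,r+Y\rangle-2\langle r,Y\rangle=\langle r,r\rangle+\langle Y,Y\rangle+\omega(r,Y)$, it follows that
$$H_r=v^{\langle r,r\rangle}y^r\,G_{\tau r}=v^{\langle r,r\rangle}y^r\sum_{r'\le\tau r}\binom{\tau r}{r'}_qH_{r'}. \tag{3.1}$$

Now count the surjections $K_B\to X$ by Möbius inversion over the submodules $X'\subset X$. The Möbius function vanishes unless $X/X'\cong S^r$ for some $r$. In that case it equals $\prod_s(-1)^{r_s}q^{\binom{r_s}2}=|\operatorname{Aut}S^r|/(q)_r$. Hence
$$\#\{K_B\twoheadrightarrow X\}=\sum_r\frac{q^{B\cdot(X-r)}}{(q)_r}\,\#\{X\twoheadrightarrow S^r\}.$$
Divide by $|\operatorname{Aut}X|$ and apply Lemma 2.2 and (2.2). This gives
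$$\sum_AM_{A,B}\,x^A=x^B\sum_r\frac{q^{-B\cdot r}}{(q)_r}H_r .$$
Iterating (3.1) until $H_0=\Phi$ is reached yields the result. ∎

### 3.3. Chambers

Let $\theta=\theta_C$ for a real matrix $C\in\mathsf M_N\otimes\mathbb R$ with rationally independent entries. Then $\theta(\mu)=0$, for $\mu\in\Lambda$, exactly when $\mu$ is invariant. Let $\mathfrak g_\pm\subset\mathcal T$ consist of the series supported on $\{\pm\theta>0\}$.

Call an invertible $g\in\mathcal T$ *integral* if $gx^Bg^{-1}$ has coefficients in $\mathbb Z[v^{\pm1}]$ for all $B\in\mathsf M_N$. Write $1-\Psi^{-1}=\sum\psi_\mu y^\mu$.

**Lemma 3.3.**

(a) *There is a unique factorization $\Psi=\Psi_-\Psi_+$ with $\Psi_\pm\in1+\mathfrak g_\pm$. Both factors are integral, and $\overline{\Psi_\pm}=\Psi_\pm^{-1}$.*

(b) *We have*
$$\Psi_\pm=\sum_{k\ge0}\ \sum_{\mu_1,\dots,\mu_k}\psi_{\mu_1}y^{\mu_1}\cdots\psi_{\mu_k}y^{\mu_k}.$$
*For $\Psi_+$ the sum is restricted by $\theta(\mu_1+\dots+\mu_j)>0$ for all $j$. For $\Psi_-$ it is restricted by $\theta(\mu_j+\dots+\mu_k)<0$ for all $j$.*

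(c) *The coefficient of $y^\mu$ in $\Psi_\pm$ has degree at most $|\mu|^2$.*

*Proof.* (a) If $\mu+\nu$ is invariant, then $\omega(\mu,\nu)=\omega(\mu,\mu+\nu)=0$. So $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_+$ is a Lie algebra. Let $G$ be the group of integral elements of $\exp\mathfrak g$.

Let $\mu$ be non-invariant, let $j\in\mathbb Z$, and suppose $e\ge1$ divides $\theta_B(\mu)$ for all $B$. Consider
$$F(y^\mu)=\prod_{t\ge0}(1+v^{j-e(2t+1)}y^\mu)=1+\frac{v^j}{v^e-v^{-e}}\,y^\mu+\cdots. \tag{3.2}$$
It conjugates $x^B$ to $x^BF(v^{-2\theta_B(\mu)}y^\mu)/F(y^\mu)$. This ratio is a finite product of factors $(1+v^iy^\mu)^{\pm1}$, so $F(y^\mu)\in G$. In particular $\Psi\in G$.

Suppose that $\Psi=h_-gh_+$, where $h_\pm\in G\cap(1+\mathfrak g_\pm)$ and
$$g=1+\sum_{|\mu|=k}c_\mu y^\mu+\text{higher terms}.$$
Since $g\in G$, only non-invariant $\mu$ occur in the sum, and $c_\mu(v^{\theta_B(\mu)}-v^{-\theta_B(\mu)})\in\mathbb Z[v^{\pm1}]$ for all $B$. Let $e>0$ generate the group $\{\theta_B(\mu):B\in\mathsf M_N\}$. Then $(v^e-v^{-e})c_\mu\in\mathbb Z[v^{\pm1}]$. So $c_\mu y^\mu$ can be absorbed into $h_-$ or $h_+$, according to the sign of $\theta(\mu)$, using elements (3.2) and their inverses. Letting $k\to\infty$ gives a factorization with integral factors.

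It is unique because the groups $1+\mathfrak g_\pm$ intersect trivially. Finally, $\Psi=\overline\Psi^{\,-1}=\overline{\Psi_-}^{\,-1}\,\overline{\Psi_+}^{\,-1}$ is a second such factorization, which gives the last assertion.

(b) The series $\Psi_+\Psi^{-1}=\Psi_-^{-1}$ has no terms with $\theta>0$. Hence $\Psi_+-1$ is the part of $\Psi_+(1-\Psi^{-1})$ with $\theta>0$. Iterating gives the formula. The case of $\Psi_-$ is symmetric.

(c) The bound holds for each $\mathbb E(\mu)^{-1}$, and by (2.1) it is preserved by sums and products. Now use (b). ∎

### 3.4. The canonical basis

Let $\nu\in\Lambda$. Call $B\in\Theta\cap\mathsf M_N$ *$\nu$-generic* if

* $b_s>|\nu|^2$ whenever $\nu_s>0$, and
* $|\theta_B(\mu)|>|\nu|^2$ for every non-invariant $\mu$ with $0\le\mu\le\nu$.

For fixed $N$ and $\nu$, all but a proportion $O(1/R)$ of the matrices with entries at most $R$ are $\nu$-generic.

Given such a $B$, take $C$ in §3.3 so close to $B$ that $\theta$ and $\theta_B$ have the same signs on all $\mu\le\nu$. By Lemma 3.3(b), the terms of $\Psi_\pm$ with exponent at most $\nu$ depend only on these signs.

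**Theorem 3.4.** *Let $B$ be $\nu$-generic and let $A=B+\partial\nu\in\Theta$. Then:*

(a) $P_{A,B}=\operatorname{cf}_A\bigl(\Omega\,\Psi_+\,x^BZ_B\,\Psi_-\bigr)$.

(b) *The coefficient of $\{B\}$ in $m_A$ is $\operatorname{cf}_A\bigl(\Delta^{-1}\Psi_+^{-1}\,x^B\,\Psi_+\bigr)$.*

*Proof.* Let $T$ be the operator $\xi\mapsto\Delta\Psi_+\xi\Psi_+^{-1}$. By Lemma 3.3(a), its matrix in the basis $x^{A'}$ is unitriangular with bar-invariant entries in $\mathbb Z[v^{\pm1}]$. So for each $A'\in\mathsf M_N$ the finite sum
$$\widetilde m_{A'}=\sum_{A''}\operatorname{cf}_{A'}(Tx^{A''})\,m_{A''}$$
is a bar-invariant element of the Schur algebra. By Lemma 3.1 and Proposition 3.2, its coefficient at $[B']$ is the Laurent polynomial
$$Q_{A',B'}=\operatorname{cf}_{A'}\bigl(T(x^{B'}Z_{B'}\Phi)\bigr)=\operatorname{cf}_{A'}\bigl(\Omega\Psi_+x^{B'}Z_{B'}\Psi_-\bigr).$$

We claim that $Q_{A',B'}$ has negative degree whenever $B'\in\Theta$ and $B\preceq B'\prec A'\preceq A$. Write $B'=B+\partial\kappa$ and $A'=B'+\partial\nu'$, so that $\kappa+\nu'\le\nu$. A term of $Q_{A',B'}$ is given by an exponent from $\Omega$, exponents $\mu_\pm$ from $\Psi_\pm$, and a sequence $(r_l)$ with sum $\rho$. If $\mu_+=\mu_-=\rho=0$, the term is a nonconstant coefficient of $\Omega$ and has negative degree.

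Otherwise, by Lemma 3.3(c) and (2.1), its degree is at most
$$|\nu'|^2-\theta_{B'}(\mu_+)+\theta_{B'}(\mu_-)+\theta_{B'}(\rho)-2B'\cdot r_1 .$$
Since $B'$ has nonnegative entries,
$$\theta_{B'}(\rho)=B'\cdot r_1-\sum_lB'\cdot(\tau r_l-r_{l+1})\le B'\cdot r_1 .$$
After this estimate, replacing $B'$ by $B$ costs at most $|\kappa||\nu'|$, again by (2.1). So the degree is at most
$$|\nu|^2-|\theta_B(\mu_+)|-|\theta_B(\mu_-)|-B\cdot r_1 .$$
One of $\mu_+,\mu_-,r_1$ is nonzero, so this is negative by genericity. The claim follows.

Now let $A'\in\mathsf M_N$ with $B\preceq A'\preceq A$. Lemma 2.1 shows that, modulo $\mathcal I_B$, the element $\widetilde m_{A'}$ equals $\{A'\}$ if $A'\in\Theta$ and equals $0$ otherwise. Taking $A'=A$ gives (a).

If $A'\not\succeq B$, then $\widetilde m_{A'}\in\mathcal I_B$. Hence (b) follows from $m_A=\sum_{A'}\operatorname{cf}_A(T^{-1}x^{A'})\,\widetilde m_{A'}$. ∎

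**Remark 3.5.** Passing to another chamber replaces $(\Psi_-,\Psi_+)$ by $(\Psi_-g^{-1},g\Psi_+)$ for some integral $g$. The generating series in (a) is then conjugated by $g$. This is the wall-crossing transformation of [KS08].

### 3.5. An example

Let $n=N=2$ and $\nu=E_{12}+E_{23}$. Then $\Psi=\mathbb E(E_{12})\mathbb E(E_{23})$, the two factors commute, and $\Delta=1-y^\nu$. Put $b=b_{12}$ and $c=b_{23}$, and suppose $c>4$ and $b-c>4$. Then $\Psi_+=\mathbb E(E_{12})$ and $\Psi_-=\mathbb E(E_{23})$. Writing $[k]=(q^k-1)/(q-1)$, Theorem 3.4 gives
$$P_{A,B}=q^{2-b-c}\,[c-1]\bigl([c]+q^{b-1}\bigr),\qquad m_A=\{A\}+\frac{v^{b-c}-v^{c-b}}{v-v^{-1}}\,\{B+\partial E_{23}\}+\{B\}\pmod{\mathcal I_B}.$$
The summand $\{B\}$ comes from the Weyl denominator. As a check, the coefficients of $[B]$ on the right add up to $q^{2-b-c}[b][c]$, as Lemma 2.2 requires. In the other chamber the roles of $b$ and $c$ are exchanged.

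## 4. Beyond the generic range

### 4.1. An arithmetic progression

Let $\sum_{j\ge0}\pi(j)z^j=\prod_{i\ge1}(1-z^i)^{-7}$. This series has the unit circle as a natural boundary.

**Theorem 4.1.** *Let $n\ge3$. There are matrices $A_k,B_k\in\Theta\cap\mathsf M_5$ and positive integers $n_s,\nu_s$ $(1\le s\le7)$, all affine-linear in $k$, such that for large $k$*
$$P_k:=P_{A_k,B_k}=v^{2k}\prod_{s=1}^7\binom{n_s}{\nu_s}_p-\pi(k)-\sum_{j<k}\pi(j)\bigl(v^{2k-2j}+v^{2j-2k}\bigr).$$
*There is no nontrivial relation $\sum_{j=0}^Rc_j(v,v^k)P_{k+j}=0$, and no nontrivial relation $\sum_{j=0}^Rc_j(k)P_{k+j}(1)=0$, with polynomials $c_j$, that holds for all large $k$.*

*Proof.* We construct a monomial with a single correction term in the relevant interval. As in Lusztig's study of tight monomials [Lu93], this is governed by a quadratic form.

*Step 1: the coefficients of the monomial.* Let
$$J=\{(1,3),(1,4),(2,5),(3,5),(3,4),(2,3),(2,6)\}\subset I.$$
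Every arrow inside $J$ goes from a listed point with $i+j\equiv1$ to one with $i+j\equiv2\pmod3$. So $J$ contains no path of length two, and modules supported on $J$ are subject to no relations.

The first six points form a hexagon, and $(2,6)$ is attached to it. For $n=3$ there is also one chord. The underlying graph is therefore connected and of indefinite type. Let $(\ ,\ )$ be its Cartan form.

Let $\mu\in\Lambda$ be supported on $J$ and let $B'=A-\partial\mu\in\Theta$. A quotient of $K_{B'}$ of dimension vector $\mu$ can be chosen first at the sources and then at the sinks. At $s=(i,j)$ one chooses a quotient of a space of dimension
$$b'_s+\mu_{i,j-1}+\mu_{i-1,j}=a_s+\mu_s+(\tau\mu)_s .$$
So Lemma 2.2 and (2.2) give
$$M_{A,B'}=v^{f(\mu)}\prod_{s\in J}\binom{a_s+\mu_s+(\tau\mu)_s}{\mu_s}_p,\qquad f(\mu)=\theta_A(\mu)-\tfrac12(\mu,\mu). \tag{4.1}$$

*Step 2: an inequality.* As the type is indefinite, some vector in $\mathbb R_{>0}^J$ pairs negatively with every $E_s$. We claim that there are an open cone around this vector and an $\epsilon>0$ such that
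$$(\mu,\nu-\mu)\le-\epsilon|\mu||\nu-\mu| \tag{4.2}$$
for $\nu$ in the cone and $0\le\mu\le\nu$. Put $t_s=\mu_s/\nu_s$. We have the identity (cf. [Ka80])
$$(\mu,\nu-\mu)=\sum_s(\nu,E_s)\nu_st_s(1-t_s)-\sum_{\text{edges }ss'}\nu_s\nu_{s'}(t_s-t_{s'})^2 .$$
Let $t$ and $t'$ be the largest and smallest of the $t_s$. By connectedness, the right side is at most a negative constant times
$$|\nu|^2\bigl(t(1-t)+t'(1-t')+(t-t')^2\bigr).$$
This quantity is at least $|\nu|^2\,t(1-t')\ge|\mu||\nu-\mu|$, which proves (4.2).

*Step 3: the progression.* Choose a primitive integer vector $\gamma$ in the cone with $\epsilon|\gamma|\ge6$. Choose $\eta\in\mathbb Z^J$ with $\eta\cdot\gamma=1$, and put $\nu=2k\gamma$. Let $\widehat J$ be the union of the supports of the $\partial E_s$, $s\in J$. Since $J$ contains no full diagonal, there is $A=A_k$, supported on $\widehat J$ and affine-linear in $k$, with
$$\theta_A(E_s)=k(\gamma,E_s)+\eta_s\qquad(s\in J).$$
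Add a large multiple of $k$ to all entries in $\widehat J$. This preserves the equations, and for large $k$ it makes all entries of $A$ and of $B=B_k=A-\partial\nu$ on $\widehat J$ exceed $k$.

Now $f(\mu)=\frac12(\mu,\nu-\mu)+\eta\cdot\mu$, so $f(\nu)=2k$. Let $0\le\mu\le\nu$ with $\mu\neq0,\nu$, and put $m=\min(|\mu|,|\nu-\mu|)\ge1$. By (4.2),
$$f(\mu)\le-3mk+2k+m\max_s|\eta_s|,$$
which is negative for large $k$. Thus $M_{A,B'}\in v^{-1}\mathbb Z[v^{-1}]$ for $B\prec B'\prec A$.

Put $n_s=a_s+\nu_s+(\tau\nu)_s$. Both $\nu_s$ and $n_s-\nu_s$ exceed $k$, so
$$\prod_s\binom{n_s}{\nu_s}_p\equiv\sum_j\pi(j)p^j\pmod{p^{k+2}}.$$
Let $c=\pi(k)+\sum_{j<k}\pi(j)(v^{2k-2j}+v^{2j-2k})$. It is bar-invariant, and $M_{A,B}-c\in v^{-1}\mathbb Z[v^{-1}]$ by (4.1). Lemma 2.1, applied to $m_A-\{A\}-c\{B\}$, gives $P_k=M_{A,B}-c$. This is the stated formula.

*Step 4: recurrences.* The polynomial $P_k$ has leading term $(\pi(k+1)-\pi(k-1))v^{-2}$. Given a relation of the first kind, compare terms of highest degree for large $k$, as in [Ga11]. We obtain a nontrivial recurrence with constant coefficients for $\pi(k+1)-\pi(k-1)$. Then $\sum\pi(j)z^j$ is rational, which is false.

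Sequences satisfying a relation of the second kind form a vector space, and their generating functions have finitely many singularities. This space contains the hypergeometric sequence $\prod_s\binom{n_s}{\nu_s}$. If it contained $P_k(1)$, it would contain $\pi(k)+2\sum_{j<k}\pi(j)$. But that sequence has generating function $\frac{1+z}{1-z}\sum\pi(j)z^j$, which has a natural boundary. ∎

The matrices $A_k,B_k$ occupy four rows and five columns. So for $n\ge5$ the $P_k$ are normalized Kazhdan–Lusztig polynomials of finite symmetric groups.

### 4.2. Infinitely many walls

An *exponential polynomial* on $\mathbb Z^r$ is a finite sum $\sum c_\ell v^{\ell(z)}$, where $c_\ell\in\mathbb Q(v)$ and the $\ell$ are distinct integral linear forms. Suppose it is nonzero, and let $U\subset\mathbb R^r$ be bounded with closure avoiding the hyperplanes $\ell=\ell'$. Then it has no zero on $tU$ for large $t$, because one term has the largest degree.

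We use two facts about $q$-holonomic functions $\mathbb Z^r\to\mathbb Q(v)$ from [GL16], with $v$ as the base variable.

* They include Gaussian binomials, powers of $v$ with quadratic exponent, and characteristic functions of half-spaces. They are closed under sums, products, affine substitutions and finite summation over a variable.
* In each variable they satisfy a nonzero linear recurrence whose coefficients are exponential polynomials.

**Lemma 4.2.** *Let $f(z,\nu)$ be $q$-holonomic on $\mathbb Z^r\times\mathbb Z^m$. There is a finite set $\mathcal H$ of linear hyperplanes in $\mathbb R^r$ with the following property. Let $U_1,U_2$ be nonempty open subsets of a bounded coordinate box $U$ whose closure avoids $\mathcal H$. Suppose that, for some $\nu$ and all large $t$, the function $f(\cdot,\nu)$ agrees on $tU_i$ with an exponential polynomial $F_i$, for $i=1,2$. Then $F_1=F_2$.*

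*Proof.* We use induction on $m$. Choose a recurrence in each $z_i$. Let $c(z,\nu)=\sum c_\ell(\nu)v^{\ell(z)}$ be the product of all their first and last coefficients, and put the hyperplanes $\ell=\ell'$ in $\mathcal H$.

The $\nu$ at which all $c_\ell$ vanish lie in finitely many affine hyperplanes, since two terms must have equal degree. Restrict $f$ to each of these, and add to $\mathcal H$ the hyperplanes given by induction.

For any other $\nu$, the function $c(\cdot,\nu)$ has no zero on $tU$ for large $t$. Now $F_1$ satisfies the recurrences on the large dilates of an open set, and hence identically. So $f-F_1$ satisfies them and vanishes on a large cube inside $tU$. Applying the recurrences one coordinate at a time, we find that it vanishes on all of $tU$. Hence $F_1=F_2$. ∎

**Theorem 4.3.** *Let $n\ge2$ and $N\ge5$. The function $(A,B)\mapsto P_{A,B}$ on $\mathsf M_N\times\mathsf M_N$, extended by zero outside $\Theta\times\Theta$, is not $q$-holonomic.*

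*Proof.* For $n\ge3$ this follows from Theorem 4.1. Let $n=2$, and restrict to $N=4$. Let $\Gamma$ be the quiver of type $\widetilde D_4$ given by
$$(0,3),(1,2)\ \longrightarrow\ (1,3)\ \longrightarrow\ (1,4),(2,3).$$
We discard all $y^\mu$ that are not supported on its vertex set $J\subset I$. If $\chi$ is the Euler form of $\Gamma$, then $\omega(\mu,\nu)=\chi(\nu,\mu)-\chi(\mu,\nu)$ on $\mathbb Z^J$.

For an acyclic quiver, the series $\sum_Xv^{\chi(X,X)}y^X/|\operatorname{Aut}X|$ over all representations is the product of the $\mathbb E(E_s)$, with tails before heads. This follows by counting the points of the representation spaces. In our case
$$\Psi=\mathbb E(E_{03})\cdot\prod_{a\le b}\mathbb E(u_1^{ab})\cdot\mathbb E(E_{23}).$$
By Lemma 3.1 the middle factor is the series of the linear quiver in row $1$, namely $\mathbb E(E_{12})\mathbb E(E_{13})\mathbb E(E_{14})$. So $\Psi$ is the series of $\Gamma$.

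Let $\mathcal C_\theta$ be the torsion class of representations all of whose nonzero quotients have $\theta>0$. Every representation has a unique subrepresentation in $\mathcal C_\theta$ with torsion-free quotient, and that quotient has $\theta\le0$. By Riedtmann's formula this gives a factorization of $\Psi$ (cf. [Re03]). A factorization into parts with $\theta\le0$ and $\theta>0$ is unique, so $\Psi_+$ is the series of $\mathcal C_\theta$.

Suppose that $f(B,\nu)=P_{B+\partial\nu,B}$ is $q$-holonomic on $\mathsf M_4\times\mathbb Z^J$, and take $\mathcal H$ from Lemma 4.2. Let $\delta$ be the null root of $\Gamma$ and put $\alpha=E_{03}+k\delta$. Then
$$\alpha-\tau\alpha=E_{03}-E_{14}+2k(E_{13}-E_{24}),$$
so we can choose $k$ such that the hyperplane $H=\{C:\theta_C(\alpha)=0\}$ is not in $\mathcal H$.

The real root $\alpha$ has nonzero defect, so it is the dimension vector of an exceptional representation $X$. For a proper nonzero quotient $V$ of $X$ we have $\operatorname{Ext}^1(X,V)=0=\operatorname{Hom}(V,X)$, and hence $\omega(V,\alpha)>0$. Consider the matrices $C\in H$ that have positive entries and satisfy $\theta_C(V)>0$ for all such $V$. They form an open subset of $H$. It is nonempty, since it contains $-\partial\alpha$ plus a large constant matrix. Choose a point of this set outside $\mathcal H$, and a small box $U$ around it.

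Pick $C_1,C_2\in U$ with rationally independent entries and $\theta_{C_1}(\alpha)>0>\theta_{C_2}(\alpha)$. The coefficient of $y^\alpha$ in $\Psi_+$ is nonzero for $C_1$, because $X$ lies in the torsion class. It is zero for $C_2$. Let $c\,y^\nu$ be a lowest nonzero term of the difference of the two series $\Psi_+$. The two series $\Psi_-$ then agree below $\nu$ and differ by $-c\,y^\nu$ at $\nu$.

By Theorem 3.4(a), $f(\cdot,\nu)$ agrees with an exponential polynomial $F_i$ on the large dilates of a neighbourhood of $C_i$, and
$$F_1(B)-F_2(B)=c\,\bigl(v^{-\theta_B(\nu)}-v^{\theta_B(\nu)}\bigr).$$
This is nonzero because $\nu$ is not invariant, contradicting Lemma 4.2. ∎

The proof also shows that infinitely many walls occur in Theorem 3.4 as $\nu$ varies, already for $n=2$ and $N=4$. We do not know whether Theorem 4.1 has an analogue for $n=2$.

### 4.3. Modified quantum affine algebra

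Modified quantum affine $\mathfrak{gl}_n$ has standard and canonical bases indexed by periodic matrices whose diagonal entries may be negative. By [DF14, Theorem 7.7], its homomorphisms onto the affine $q$-Schur algebras send $[A]$ and $\{A\}$ to the elements with the same names when $A\in\Theta$ has the appropriate size, and to zero otherwise. Hence for $A,B\in\Theta$ the coefficient of $[B]$ in $\{A\}$ is again $P_{A,B}$. Theorems 3.4(a), 4.1 and 4.3 therefore apply to that canonical basis as well.
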